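\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pp}{\succcurlyeq}
\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{\mathsf{cr}}
\newcommand{\DS}{\mathsf{dj}}
\newcommand{\EX}{\mathsf{ex}}
\newcommand{\CO}{\mathsf{co}}
\newcommand{\pf}[1]{\bigskip\noindent{\sc Proof of #1.}}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1} [#2].}
\newcommand{\ep}{\hfill$\Box$}

\title{Ordinal Restrictions of Preference Axioms:\\ Why the Choquet Integral Is Unavoidable}
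\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restricting the independence axiom to comonotonic acts gives Choquet expected utility. Restricting it to anticomonotonic acts gives back expected utility. This paper determines what results from \emph{every} ordinal restriction, i.e., every condition on which ranks of outcomes two acts can yield together. On a rich state space, with no probabilities given, we show: (a) each ordinal restriction of independence that does not bound the number of outcomes implies Choquet expected utility, and exactly seven models occur; (b) under Choquet expected utility, the ordinal restrictions of convexity characterize exactly fourteen classes of weighting functions; (c) for general preferences that are continuous with respect to small events, a restriction of convexity implies full convexity if and only if it covers the interchange of two adjacent ranks in arbitrarily long rankings. Thus, restricting independence cannot lead beyond Schmeidler's model, whereas restricting convexity gives infinitely many models.

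\medskip\noindent
\textbf{Keywords}: Comonotonicity, logical independence, Choquet expected utility, neo-additivity, uncertainty aversion

\noindent\textbf{JEL Classification}: D81, C60
\end{abstract}

\section{Introduction}

Ambiguity theory began by imposing a classical axiom on fewer acts. Schmeidler (1989) required the independence axiom of Anscombe and Aumann (1963) only for comonotonic acts, and obtained Choquet expected utility (CEU). Gilboa and Schmeidler (1989) required it only for mixtures with constant acts. This certainty independence leaves room for a very large class of preferences (Ghirardato, Maccheroni, and Marinacci, 2004), and with convexity added it gives maxmin expected utility.

Principi, Wakker, and Wang (2025; PWW henceforth) asked whether another restriction would deliver another model. They tried anticomonotonicity (AC), and found that AC independence still implies expected utility. AC convexity, on the other hand, is strictly weaker than convexity (Aouani, Chateauneuf, and Ventura, 2021). PWW left the search for further models open, and conjectured that several of their results survive a more severe restriction.

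Comonotonicity and AC have a feature in common. To verify them, one needs no probabilities and no utilities, but only the combinations of ranks that two acts can produce. We call every condition of this kind an \emph{ordinal restriction}. There are uncountably many. This paper answers the question of PWW for all of them.

Our main result concerns independence (Theorems \ref{T.main} and \ref{T.pref}). Take any ordinal restriction that does not bound the number of outcomes. If independence is imposed on the pairs of acts that satisfy it, then CEU follows. This holds even if the restriction involves no comonotonic pair of nonconstant acts. Hence no such axiom lies strictly between certainty independence and comonotonic independence, and none is incomparable with the latter. Exactly seven models occur, and one reads off which by inspecting pairs of bets. Five are well known: CEU, the neo-additive model of Chateauneuf, Eichberger, and Grant (2007), pessimistic and optimistic $\eps$-contamination, and expected utility. The other two are the symmetric cases of the first two. We assume that events can always be split. For restrictions that merely forbid configurations of states, such as comonotonicity and AC, this assumption is not needed. In particular, the conjecture of PWW holds for their axiomatization of expected utility.

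We next turn to convexity. Under CEU, each restriction of convexity is equivalent to a selection from four inequalities for the weighting function, and fourteen classes result (Theorem \ref{T.CEU}). The pseudo-convex class of Aouani et al.\ (2021) is one of them. Without CEU, we determine exactly which restrictions weaken convexity (Theorem \ref{T.convex}). The decisive pairs are those that are comonotonic except for one interchange of adjacent ranks.

Earlier papers studied particular restrictions or families of them. Anger (1977), Chateauneuf (1991), and Cerreia-Vioglio, Maccheroni, and Marinacci (2015) derived the Choquet integral from special comonotonic pairs. Kajii, Kojima, and Ui (2007a,b) and Asano and Kojima (2015) used acts with common minimizers, or common minimizers and maximizers, on given events, and obtained subclasses that include contamination and neo-additive models. For a given probability, Wang and Zitikis (2021) and Huang (2025) used forms of partial comonotonicity. The conditions in these last two groups include comonotonic additivity, so that the Choquet form is available from the start. In our analysis it has to be derived. Also for a given probability, Mu, Pomatto, Strack, and Tamuz (2024) studied additivity for stochastically independent risks, and He, Liu, and Wang (2026) related several restrictions of convexity to risk aversion.

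\section{Ordinal restrictions for functionals: additivity and the Choquet integral}\label{S.func}

This section states the main result for functionals. Let $\Omega$ be a \emph{state space} with an algebra of \emph{events}. Some events may be designated \emph{impossible}. They include $\emptyset$, exclude $\Omega$, and are closed under subevents and finite unions. We ignore them throughout: all equalities, inequalities, and inclusions hold up to impossible events, and ``nonempty'' means ``not impossible.'' An event is \emph{proper} if it differs from $\emptyset$ and $\Omega$. Measures are nonnegative, finitely additive, and zero on impossible events.

The state space is \emph{rich} if every nonempty event can be split into two nonempty events. An example is $[0,1]$ with the Borel sets, where the Lebesgue null sets, or only the countable sets, are impossible.

In this section, \emph{acts} are measurable real functions with finitely many values. The \emph{levels} of $X$ are the nonempty events $\{X=x\}$, numbered from worst to best. Its \emph{upper events} are the proper events $\{X\ge x\}$. If $X$ has levels $E_1,\dots,E_m$ and $Y$ has levels $F_1,\dots,F_n$, then the \emph{pattern} of $(X,Y)$ is
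\[
\{(i,j): E_i\cap F_j\ne\emptyset\}.
\]
In general, a pattern is a set of \emph{cells} of a finite grid that meets every row and every column. The acts are \emph{comonotonic} if no two cells $(i,j),(i',j')$ have $i<i'$ and $j>j'$. They are \emph{AC} if no two cells have $i<i'$ and $j<j'$. They are \emph{logically independent} if their pattern is the whole grid. A \emph{subpattern} results from deleting cells and then removing empty rows and columns.

\begin{definition}
An \emph{ordinal restriction} is a set $\cS$ of patterns, each with at least two rows and two columns. It \emph{admits} $(X,Y)$ if the pattern of $(X,Y)$ or of $(Y,X)$ is in $\cS$, or if one of the acts is constant. It is \emph{hereditary} if it contains all subpatterns of its members that have at least two rows and two columns.
\end{definition}

Comonotonicity and AC are hereditary, and logical independence is not. A restriction is a finite set exactly if it bounds the number of outcomes in its patterns.

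A functional $I$ on acts is \emph{monotonic} if $X\ge Y$ implies $I(X)\ge I(Y)$, \emph{normalized} if $I(c)=c$ for constants $c$, and \emph{positively homogeneous} if $I(tX)=tI(X)$ for $t\ge0$. It is \emph{$\cS$-additive} if
\[
I(X+Y)=I(X)+I(Y)\quad\text{whenever $\cS$ admits $(X,Y)$.}
\]

A \emph{weighting function} $W$ is an increasing function on events with $W(\emptyset)=0$ and $W(\Omega)=1$. Write $X=\min X+\sum_i t_i1_{T_i}$, where the $T_i$ are the upper events of $X$. The \emph{Choquet integral} is $I_W(X)=\min X+\sum_i t_iW(T_i)$. It is monotonic, normalized, positively homogeneous, and additive for comonotonic acts (Schmeidler, 1986). We call it \emph{neo-additive} if
\begin{equation}\label{E.neo}
I_W(X)=\int X\,d\mu+\alpha\max X+\beta\min X
\end{equation}
for a measure $\mu$ and $\alpha,\beta\ge0$ with $\mu(\Omega)+\alpha+\beta=1$. This means that $W=\alpha+\mu$ on proper events.

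Two events $A,B$, neither containing the other, are of one of four \emph{types}:
\begin{center}
\begin{tabular}{l|ll}
 & $A\cup B\ne\Omega$ & $A\cup B=\Omega$\\ \hline
$A\cap B\ne\emptyset$ & $\CR$ (crossing) & $\EX$ (exhaustive only)\\
$A\cap B=\emptyset$ & $\DS$ (disjoint only) & $\CO$ (complementary)
\end{tabular}
\end{center}
A pattern can itself be viewed as a state space, with the row number and the column number as two acts. The \emph{signature} of $\cS$ is the set of types that occur, in some member of $\cS$, between an upper event of the one act and an upper event of the other. Comonotonicity has signature $\emptyset$, logical independence has $\{\CR\}$, and AC has $\{\DS,\EX,\CO\}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{clll}
\hline
 & Signature & Choquet integrals & Example of a restriction\\ \hline
1 & $\emptyset$ & all & comonotonic\\
2 & $\{\CO\}$ & $W(A)+W(A^c)=1$ for all $A$ & as in 1, or opposite bets\\
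3 & $\{\CR\}$ & Eq.\ \ref{E.neo} & logically independent\\
4 & $\{\CR,\CO\}$ & Eq.\ \ref{E.neo} with $\alpha=\beta$ & as in 3, or opposite bets\\
5 & $\{\DS\}$ or $\{\CR,\DS\}$ & Eq.\ \ref{E.neo} with $\alpha=0$ & worst levels intersect\\
6 & $\{\EX\}$ or $\{\CR,\EX\}$ & Eq.\ \ref{E.neo} with $\beta=0$ & best levels intersect\\
7 & at least two of $\DS,\EX,\CO$ & Eq.\ \ref{E.neo} with $\alpha=\beta=0$ & AC\\ \hline
\end{tabular}
\caption{The seven models. Opposite bets have the pattern of $(1_A,1_{A^c})$.}\label{Tab}
\end{table}

\begin{theorem}[Additivity under ordinal restrictions]\label{T.main}
Let the state space be rich, and consider monotonic, normalized, positively homogeneous functionals.
\begin{enumerate}[label=(\alph*)]
\item If $\cS$ is infinite, then such a functional is $\cS$-additive if and only if it is a Choquet integral from the row of Table \ref{Tab} given by the signature of $\cS$. The seven classes are distinct, and each occurs.
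\item If $\cS$ is finite, then some such functional is $\cS$-additive and is not a Choquet integral.
\end{enumerate}
\end{theorem}

Appendix B contains the proofs. The argument for (a) runs as follows. By continuity, additivity survives the merging of adjacent rows or columns of a pattern. Every large pattern can be merged into one of four standard forms, up to symmetry. Each form specifies bets that can be added to an arbitrary act. With two of the forms, every act can be built from bets exactly. With the other two, it can be built up to an event of small weight, once from above and once from below. Monotonicity then gives the Choquet formula.

\begin{proposition}\label{P.her}
If $\cS$ is infinite and hereditary, then the equivalence in Theorem \ref{T.main}(a) holds on every state space, rich or not. Only rows 1, 2, and 7 occur.
\end{proposition}

Positive homogeneity is automatic in our application to preferences. Appendix A shows that, apart from three exceptional cases, it can also be dropped from Theorem \ref{T.main}.

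\section{Basic definitions for preferences}

From now on, outcomes belong to a mixture space $\cC$ in the sense of Herstein and Milnor (1953), such as a convex set of lotteries. Acts are mixed state by state, and outcomes double as constant acts. The act $x_GX$ yields $x$ on $G$ and agrees with $X$ elsewhere.

\begin{assumption}[Structural Assumption]\label{A}
The state space is as in \S\ref{S.func}. The outcome set $\cC$ is a mixture space that carries a nonconstant affine function. Acts are the measurable maps from $\Omega$ to $\cC$ with finitely many values, and $\pp$ is a binary relation on acts.
\end{assumption}

We call $\pp$ \emph{regular} if it satisfies the following conditions.
\begin{enumerate}[label=(\roman*)]
\item It is complete and transitive, and not all acts are indifferent.
\item \emph{Monotonicity}: if $X(\omega)\pp Y(\omega)$ outside an impossible event, then $X\pp Y$.
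\item \emph{Mixture continuity}: for all acts $X,Y,Z$, the $\lambda\in[0,1]$ with $\lambda X+(1-\lambda)Y\pp Z$ form a closed set, and so do those with the reverse preference.
\item For outcomes, $x\sim y$ implies $\frac12x+\frac12z\sim\frac12y+\frac12z$.
\end{enumerate}
By Herstein and Milnor (1953), a regular $\pp$ is represented on outcomes by a nonconstant affine \emph{utility} $U$. The pattern of $(X,Y)$ is that of $(U(X),U(Y))$. It depends only on the ranking of outcomes and is therefore directly observable.

\emph{CEU} holds if $X\mapsto I_W(U(X))$ represents $\pp$ for some $W$ and some nonconstant affine $U$. \emph{Expected utility} is the case where $W$ is a probability measure. \emph{Maxmin} holds if $I_W$ is replaced by the minimum of the expectations over a set of probability measures.

\section{The intuition of ordinal restrictions}

Why should additivity for, say, logically independent acts have any bearing on comonotonic acts? An ordinal restriction records which combinations of outcomes are possible, and not how likely they are. Whatever combinations it demands can be placed inside one small event. Apart from that event, the acts may be comonotonic. Under Eq.\ \ref{E.neo}, a small event matters only if it changes the best or the worst outcome. This explains why the maximum and the minimum appear in Table \ref{Tab}.

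An ordinal restriction also disregards the distances between outcomes. We may therefore let some distances vanish. A complicated pattern then turns into a simple one, and few simple ones exist.

Both features are needed. If a restriction refers to probabilities, then other functionals appear. For instance, $\log\int e^{X}dP$ is additive for stochastically independent acts; see Mu et al.\ (2024). The next example refers to distances.

\begin{example}
For real-valued acts and a probability measure $P$, put $m(X)=(\max X+\min X)/2$ and $I(X)=\int\min\{X,m(X)\}\,dP$. This functional is monotonic, normalized, positively homogeneous, and additive for constants. For nonconstant $X$, $A=\{X>m(X)\}$, and $t\ge0$,
\[
I(X+t1_A)=I(X)+tP(A)/2=I(X)+I(t1_A).
\]
Every nonconstant act thus has nonconstant partners for which additivity holds. Yet if $X$ takes the values $0,1,2$ with probability $1/3$ each, then $I(X)=2/3$, whereas the Choquet formula with $W(A)=I(1_A)$ gives $1/2$.
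\end{example}

\section{Restricted independence: seven models}

We use the formulation of independence of PWW.

\begin{definition}
\emph{$\cS$-independence} holds if, for all pairs $(X,Y)$ admitted by $\cS$, outcomes $x$, and $0<\lambda<1$,
\begin{equation}\label{E.ind}
X\sim x\ \Longrightarrow\ \lambda X+(1-\lambda)Y\sim\lambda x+(1-\lambda)Y.
\end{equation}
\emph{Certainty independence} is the case $\cS=\emptyset$.
\end{definition}

\begin{theorem}\label{T.pref}
Let Structural Assumption \ref{A} hold and let $\cS$ be infinite. Suppose that the state space is rich or that $\cS$ is hereditary. Then (i) and (ii) are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\pp$ is regular and satisfies $\cS$-independence.
\item CEU holds, with $I_W$ from the row of Table \ref{Tab} given by the signature of $\cS$.
\end{enumerate}
For a finite $\cS$ on a rich state space, (i) does not imply CEU.
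\end{theorem}

The convention of admitting constant acts does not drive the result. For an infinite $\cS$ on a rich state space, the proof shows that Eq.\ \ref{E.ind} for the nonconstant admitted pairs already implies certainty independence. Further, if $\pp$ is regular on all bounded acts, then the representation extends to them, by monotonicity and uniform approximation in utility.

We mention two consequences. First, independence for logically independent acts characterizes the neo-additive model. No form of rank dependence has to be assumed.

Second, PWW (Appendix A) proposed to replace AC by the following alternative: either in every state one of the two acts is at its worst, or in every state one of them is at its best. Each half of this condition is an infinite hereditary restriction. The signatures are $\{\DS,\CO\}$ and $\{\EX,\CO\}$. Hence each half alone gives expected utility, on every state space. This confirms their conjecture for independence, and implies their theorem on AC independence.

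\section{Restricted convexity for Choquet expected utility: fourteen classes}

We now pass from equalities to inequalities. Preferences are \emph{convex}, or uncertainty averse, if
\begin{equation}\label{E.conv}
X\sim Y\ \Longrightarrow\ \lambda X+(1-\lambda)Y\pp X\qquad(0<\lambda<1).
\end{equation}
They are \emph{$\cS$-convex} if this holds for the pairs that $\cS$ admits. Put
\[
\Delta_W(A,B)=W(A\cup B)+W(A\cap B)-W(A)-W(B).
\]
Under CEU, convexity means that $\Delta_W\ge0$ everywhere (Schmeidler, 1989). We call $W$ \emph{convex on a type} if $\Delta_W\ge0$ for all pairs of that type.

\begin{theorem}\label{T.CEU}
Let Structural Assumption \ref{A} and CEU hold on a rich state space. For every ordinal restriction $\cS$, finite or infinite, (i) and (ii) are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\pp$ is $\cS$-convex.
\item $W$ is convex on each type in the signature of $\cS$.
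\end{enumerate}
Convexity on both $\DS$ and $\EX$ implies convexity on $\CO$, and no other implications hold between the four conditions. Hence exactly fourteen classes of weighting functions result.
\end{theorem}

Thus, under CEU, every ordinal form of preference for hedging can be tested with two-outcome acts. Convexity on $\DS$, $\EX$, and $\CO$ is pseudo-convexity, which Aouani et al.\ (2021) and PWW showed to be equivalent to AC convexity. On a rich state space, every restriction with this signature gives the same class. One of them is the two-part condition of PWW described above.

\section{Restricted convexity in general: when new models result}

Without CEU, the signature no longer suffices. For $k\ge1$, the \emph{swap} $\pi_k$ is the pattern with $2k+2$ rows and columns and with the cells
\[
(k+1,k+2),\qquad(k+2,k+1),\qquad(i,i)\ \text{ for } i\ne k+1,k+2.
\]
Two acts with this pattern rank $2k+2$ events in the same way, except for the middle two.

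\begin{definition}
$\cS$ \emph{covers all swaps} if every $\pi_k$ is a subpattern of some member of $\cS$.
\end{definition}

\emph{Small-event continuity} holds if, for all acts $X\succ Y$, outcomes $x$, and nonempty events $E$, there is a nonempty event $G\subset E$ with $x_GX\succ Y$ and $X\succ x_GY$. For regular preferences it follows from postulate P6 of Savage (1954).

\begin{theorem}\label{T.convex}
Let Structural Assumption \ref{A} hold on a rich state space, and consider regular preferences with small-event continuity. For every ordinal restriction $\cS$, (i), (ii), and (iii) are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\cS$ covers all swaps.
\item $\cS$-convexity implies convexity.
\item $\cS$-convexity and certainty independence imply maxmin.
\end{enumerate}
If $\cS$ is hereditary, then (i) implies (ii) and (iii) without richness and without small-event continuity.
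\end{theorem}

By the last sentence, uncertainty aversion needs to be tested only on swaps and their subpatterns. This applies to maxmin and to the general uncertainty averse preferences of Cerreia-Vioglio, Maccheroni, Marinacci, and Montrucchio (2011). In contrast, comonotonic convexity and AC convexity do not imply convexity, even jointly and under certainty independence, because neither restriction covers $\pi_1$.

Logical independence covers all swaps. It also shows that small-event continuity cannot be dropped in general: the functional $\max X$ is additive for logically independent acts, and the preference that it represents is not convex.

Finally, let $\cS_k$ consist of all patterns (with at least two rows and columns) that do not have $\pi_k$ as a subpattern. The proof constructs a preference with certainty independence that is $\cS_k$-convex and not $\cS_{k+1}$-convex. Restricted convexity therefore gives a strictly decreasing infinite sequence of models, each containing maxmin.

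\section{Conclusion}

We have classified the ordinal restrictions of independence. Each one that does not bound the number of outcomes gives CEU or one of six special cases. Comonotonic independence is the weakest of all these axioms, which explains why AC could not produce a rival to Schmeidler's model. A restriction that does produce one must use more information, such as probabilities or utility differences, or bound the number of outcomes. For convexity, new models arise exactly when some swap is left uncovered. We leave open the corresponding criterion for nonhereditary restrictions without small-event continuity.

\section*{Appendix A: Cauchy's equation without homogeneity}

In bookmaking, pricing, and risk measurement, one assumes additivity without scalar multiplication. We return to real-valued acts. Two upper events can be of six \emph{kinds}: equal, strictly nested, or of one of the four types. Consider, in all members of $\cS$, all pairs made up of one upper event of each act. We call $\cS$ \emph{exceptional} if these pairs are all strictly nested, or all of type $\DS$, or all of type $\EX$.

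\begin{proposition}\label{P.Cauchy}
Let the state space be rich and let $\cS$ be infinite. All monotonic, normalized, $\cS$-additive functionals are positively homogeneous if and only if $\cS$ is not exceptional. If $\cS$ is hereditary with a nonempty signature, then positive homogeneity follows on every state space.
\end{proposition}

Table \ref{Tab} therefore lists the monotonic normalized solutions of Cauchy's equation for every infinite restriction that is not exceptional. The last sentence and Proposition \ref{P.her} also confirm the conjecture of PWW for their no-arbitrage result: a monotonic normalized price functional that is additive under either half of their condition is an expectation.

\section*{Appendix B: Proofs}

We first collect some tools. The proofs then follow in the order of the statements.

\medskip\noindent\emph{Continuity and conjugation.} A monotonic functional with $I(X+c)=I(X)+c$ for all constants $c$ satisfies $|I(X)-I(Y)|\le\max|X-Y|$. The \emph{conjugate} of $I$ is $X\mapsto-I(-X)$. If $I$ is $\cS$-additive, then its conjugate is additive for the restriction obtained by reversing the order of the rows and of the columns. This reversal interchanges $\DS$ and $\EX$. Conjugates of Choquet integrals are Choquet integrals, and in Eq.\ \ref{E.neo} conjugation interchanges $\alpha$ and $\beta$.

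\medskip\noindent\emph{Points.} A \emph{point} is a $\{0,1\}$-valued probability measure $u$. An event $A$ \emph{carries} $u$ if $u(A)=1$. By the ultrafilter theorem, every nonempty event carries a point. We write $X(u)=\int X\,du$. The pair $(X,Y)$ takes the value $(X(u),Y(u))$ on a nonempty event. Given finitely many points in a rich space, each nonempty event has a nonempty subevent that carries none of them.

\medskip\noindent\emph{Fitting and filling.} We may assume that $\cS$ is closed under transposition. A pair $(X,Y)$ \emph{fits into} an $m\times n$ pattern $S$ if there are a partition $(E_{ij})_{(i,j)\in S}$ of $\Omega$, with empty events allowed, and numbers $x_1\le\dots\le x_m$ and $y_1\le\dots\le y_n$ such that $(X,Y)=(x_i,y_j)$ on $E_{ij}$. It \emph{fills} $S$ if all $E_{ij}$ can be taken nonempty. A \emph{merger} of $S$ results from repeatedly uniting two adjacent rows or two adjacent columns. We use three observations.
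\begin{enumerate}[label=(F\arabic*)]
\item A pair that fills $S$ is a uniform limit of pairs with pattern $S$. (Make the inequalities strict. This can be done within any nondegenerate interval that contains the values.)
\item A pair that fits into a merger or a subpattern of $S$ fits into $S$. In a rich space, a pair that fills a merger of $S$ fills $S$. (Distribute each event over the cells that were merged.)
\item If $\cS$ is hereditary, then two nonconstant acts that fit into a member of $\cS$ fill a member of $\cS$. (Delete the cells with empty events.)
\end{enumerate}

\begin{lemma}\label{L.neo}
On a rich state space, $I_W$ is neo-additive in each of the following cases: (i) for crossing $A,B$, the sum $W(A)+W(B)$ depends only on $A\cap B$ and $A\cup B$; (ii) $\Delta_W=0$ on type $\DS$; (iii) $\Delta_W=0$ on type $\EX$. Under Eq.\ \ref{E.neo},
\begin{equation}\label{E.delta}
\Delta_W=0,\ -\alpha,\ \beta,\ \beta-\alpha\quad\text{on the types }\CR,\ \DS,\ \EX,\ \CO,\text{ respectively.}
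\end{equation}
\end{lemma}

\noindent{\sc Proof.} Any two nonempty strict subevents of an event $D$ are both crossed, relative to $D$, by a third one: take a nonempty strict part of each nonempty element of the partition of $D$ that they generate. Hence a function of these subevents that agrees on crossing pairs is constant.

Assume (i), and let $E$ be proper. If $A,A'\subset E^c$ cross relative to $E^c$, then $(A\cup E,A')$ and $(A,A'\cup E)$ are crossing pairs with the same union and the same intersection. Therefore
\[
\mu(E):=W(A\cup E)-W(A)\ge0
\]
is the same for all $\emptyset\ne A\subsetneq E^c$. Adding two events successively shows that $\mu$ is additive on pairs of type $\DS$. For proper $A\subsetneq B$, we get $W(B)-W(A)=\mu(B\setminus A)=\mu(B)-\mu(A)$. Thus $W-\mu$ takes the same value at two crossing events, namely its value at their intersection. It is a constant $\alpha$ on proper events. In case (ii), the same conclusions hold with $\mu=W$ on proper events and $\alpha=0$.

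For crossing $A,B$, both $\mu(A)+\mu(A^c)$ and $\mu(B)+\mu(B^c)$ equal the sum of $\mu$ over the four events that $A$ and $B$ cut out. Hence this sum is constant. Defining it to be $\mu(\Omega)$, with $\mu(\emptyset)=0$, makes $\mu$ a measure. By richness there are proper $G$ with $\mu(G)$ arbitrarily small. Now $W(G)\ge0$ gives $\alpha\ge0$, and $W(G^c)\le1$ gives $\beta:=1-\alpha-\mu(\Omega)\ge0$. Case (iii) follows by conjugation. Eq.\ \ref{E.delta} follows by substituting $W=\alpha+\mu$ at the proper events. \ep

\pf{Theorem \ref{T.main}} Let $\cS$ be infinite and let $I$ be $\cS$-additive. Put $W(A)=I(1_A)$. Constants are admitted, so that $I$ is continuous. By (F1) and (F2), $I$ is additive for every pair that fills a merger of a member of $\cS$.

\step{1}{Four standard forms} The members of $\cS$ have unboundedly many rows. Merge their columns into two. A pattern with $m$ rows and two columns is a word of length $m$. Its $i$th letter is $0$ if row $i$ meets only the first column, $1$ if it meets only the second, and $*$ if it meets both. The word is not $0^m$ or $1^m$. Merging a block of letters gives $0$ if all are $0$, gives $1$ if all are $1$, and gives $*$ otherwise.

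Given $k$, take $m\ge(k+2)^2$ and cut the word into $k+2$ blocks, each of length at least $k+2$. If no block consists only of $0$s or only of $1$s, then the word merges into $*^{k+2}$. Otherwise, it has $k+2$ consecutive copies of a letter $r\in\{0,1\}$. Merge the first copy with all letters before it, and the last with all letters after it. The result is $p\,r^kq$ with $p,q\in\{r,*\}$, not both equal to $r$.

One of these seven forms occurs for infinitely many $k$. It then occurs for all $k\ge0$, because the second letter can be merged into the first. Conjugation reverses words and interchanges $0$ and $1$. To show that $I$ is a Choquet integral, we may therefore assume that the form is $0\,0^k{*}$, ${*}\,0^k0$, ${*}\,0^k{*}$, or ${*}^{k+2}$. Accordingly, there is one among the conditions (A)--(D) below such that
\begin{equation}\label{E.bet}
I(X+t1_A)=I(X)+tW(A)\qquad(t>0)
\end{equation}
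for all nonconstant $X$ and all $A$ that satisfy it.
\begin{enumerate}[label=(\Alph*)]
\item $A$ is a nonempty strict subevent of the best level of $X$.
\item $A$ is a nonempty strict subevent of the worst level of $X$.
\item $A$ is the union of an event as in (A) and an event as in (B).
\item Both $A$ and $A^c$ meet every level of $X$.
\end{enumerate}
For constant $X$, Eq.\ \ref{E.bet} holds for all $A$. Now let
\[
Z=\sum_{i=1}^n t_i1_{T_i},\qquad t_i>0,\qquad\Omega\supsetneq T_1\supsetneq\dots\supsetneq T_n\ne\emptyset.
\]
To obtain $I=I_W$, it suffices to show that $I(Z)=\sum_i t_iW(T_i)$.

\step{2}{Cases (A) and (B): exact construction} In case (A), add the terms of $Z$ in the order given and apply Eq.\ \ref{E.bet} each time. This case goes back to Anger (1977).

In case (B), put $E_j=T_j\setminus T_{j+1}$, with $T_{n+1}=\emptyset$. These events are disjoint and do not meet $T_1^c$. Adding one term at a time gives $I(\sum_{j\ge i}c_j1_{E_j})=\sum_{j\ge i}c_jW(E_j)$ for all $i$ and all $c_j>0$. With $c_j=1$ we get $W(T_i)=\sum_{j\ge i}W(E_j)$. With $i=1$ and $c_j=t_1+\dots+t_j$ we then get the required formula.

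\step{3}{Cases (C) and (D): construction up to a small event} In both cases, $I(1_A+1_B)=W(A)+W(B)$ for crossing $A,B$. Because $1_A+1_B=1_{A\cap B}+1_{A\cup B}$, Lemma \ref{L.neo} gives $W=\alpha+\mu$ on proper events.

Let $\eps>0$. Take a nonempty $G$ with $\mu(G)\le\eps$ and either $G\subsetneq T_1^c$ or $G\subsetneq T_n$. By richness, both choices are available. Take nonempty $G_1,\dots,G_n\subset G$ that are disjoint in case (C), and that cut $G$ into $2^n$ nonempty parts in case (D). Put
\[
A_i=(T_i\setminus G)\cup G_i,\qquad X_i=\sum_{j\le i}t_j1_{A_j}.
\]
All $A_i$ are proper. We check that Eq.\ \ref{E.bet} applies to $X_i$ and $A_{i+1}$ for $1\le i<n$.

In case (C), the best level of $X_i$ contains $T_i\setminus G$, of which $T_{i+1}\setminus G$ is a nonempty strict subevent. The worst level contains both $G_{i+1}$ and the nonempty event $T_1^c\setminus G$. In case (D), every level of $X_i$ is a union of elements of the partition generated by $A_1,\dots,A_i$, and $A_{i+1}$ splits each of these inside $G$. Consequently,
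\[
I(X_n)=\sum_i t_iW(A_i),\qquad\text{so that}\qquad|I(X_n)-I_W(Z)|\le\eps\sum_i t_i.
\]
We have $X_n=Z$ outside $G$, and $\min Z\le X_n\le\max Z$. Hence $X_n\ge Z$ for the first choice of $G$, and $X_n\le Z$ for the second. Monotonicity and $\eps\to0$ give $I(Z)=I_W(Z)$.

\step{4}{The table} We return to the original $I$, now known to equal $I_W$. If the type of $A,B$ is in the signature, then the pattern of $(1_A,1_B)$ is a merger of a member of $\cS$. Hence
\[
\Delta_W(A,B)=I(1_A+1_B)-W(A)-W(B)=0.
\]
This gives row 2 directly, and rows 3--7 by Lemma \ref{L.neo}.

For the converse, take an admitted pair of nonconstant acts, and let $\tau$ be the set of types between their upper events. If $\tau=\emptyset$, then the acts are comonotonic. If $\tau\subset\{\CR,\EX\}$, then their best levels intersect, so that $\max$ is additive for them. If $\tau\subset\{\CR,\DS\}$, then likewise $\min$ is. This settles rows 1, 3, 5, and 6, and row 7 is immediate.

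In rows 2 and 4, it remains to treat acts that have upper events $A$ and $A^c$. Any further upper event of the first act would form a pair of type $\DS$ or $\EX$ with $A^c$, and similarly for the second act. Up to constants, the acts are therefore $s1_A$ and $t1_{A^c}$, say with $s\ge t$. In both rows $W(A)+W(A^c)=1$, so that
\[
I_W(s1_A+t1_{A^c})=t+(s-t)W(A)=sW(A)+tW(A^c).
\]

The last column of the table shows that every row occurs. Rows 3--7 are distinct because Eq.\ \ref{E.delta} determines $\alpha$ and $\beta$. The median of the values at three distinct points is in row 2. It is not neo-additive, because $\Delta_W(A,B)=1$ for crossing events that carry only the first and only the second point. Finally, $\max$ is in row 1 and not in row 2.

\step{5}{Finite restrictions} Let $N\ge2$ bound the number of cells in the members of $\cS$. Let $P$ be the average of points $u_0,\dots,u_N$ carried by disjoint events. Define
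\[
I(X)=\sup\Big\{\int Z\,dP:\ Z\le X,\ Z\text{ has at most $N$ levels}\Big\}.
\]
This functional is monotonic, normalized, positively homogeneous, and additive for constants. It equals $\int X\,dP$ if $X$ has at most $N$ levels. Hence it is $\cS$-additive, and if it were a Choquet integral, it would be the expectation under $P$. Take $X$ with $X(u_i)=i$. Each $Z$ in the supremum has equal values at two of the points. Therefore $I(X)\le\int X\,dP-1/(N+1)$. \ep

\pf{Proposition \ref{P.her}} By (F1)--(F3), $I$ is additive for every pair that fits into a merger of a member of $\cS$. Step 1 above remains valid. A pair as in (B) fits into the words for (C) and (D), so that Eq.\ \ref{E.bet} holds for (A) or for (B). Step 2 does not use richness, and gives $I=I_W$. As in Step 4, $\Delta_W=0$ on the types in the signature.

If the signature contains $\CR$, $\DS$, or $\EX$, then deleting cells shows that it contains $\CO$ and at least one of $\DS$ and $\EX$. This is row 7. Then $W$, or the weighting function of the conjugate, is additive on all disjoint pairs, so that $I$ is an expectation. The remaining signatures are those of rows 1 and 2. The converse in Step 4 did not use richness. \ep

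\pf{Theorem \ref{T.pref}} We start with facts about any regular preference. By monotonicity and mixture continuity, every act is indifferent to a mixture of its best and worst outcomes. Acts with the same utility in each state are indifferent. We can thus identify acts with real-valued acts that take values in the interval $U(\cC)$. Let $I(X)$ be the utility of an outcome indifferent to $X$. Then $I$ is monotonic and normalized, and it represents $\pp$.

Further, $I$ is continuous in the sup-norm on the acts with values in any $[a,b]\subset U(\cC)$. To see this, let $\theta<1$. Because $X$ has finitely many values, all such acts near $X$ lie between $\theta X+(1-\theta)a$ and $\theta X+(1-\theta)b$. By mixture continuity, the $I$ values of these bounds tend to $I(X)$ as $\theta\to1$.

Assume (i). Eq.\ \ref{E.ind} says that, for admitted pairs,
\begin{equation}\label{E.indI}
I(\lambda X+(1-\lambda)Y)=I(\lambda I(X)+(1-\lambda)Y).
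\end{equation}
For a constant $c$, this gives $I(\lambda X+(1-\lambda)c)=\lambda I(X)+(1-\lambda)c$. The right side of Eq.\ \ref{E.indI} therefore equals $\lambda I(X)+(1-\lambda)I(Y)$. Choose $U$ with $0$ interior to its range. Taking $c=0$ shows that $I$ extends to a monotonic, normalized, positively homogeneous functional on all real-valued acts. Rescaling does not change patterns, so that $\lambda=1/2$ gives $\cS$-additivity. Theorem \ref{T.main} or Proposition \ref{P.her} now gives (ii).

Conversely, each monotonic, normalized, positively homogeneous, $\cS$-additive functional, applied to $U(X)$, represents a preference as in (i). This shows that (ii) implies (i). With Theorem \ref{T.main}(b), it also proves the claim for finite $\cS$.

We finally verify the remark after the theorem. For an infinite $\cS$ on a rich space, any pair in which one act is constant fills a member of $\cS$, by (F2). By (F1) and continuity, Eq.\ \ref{E.indI} extends to it from the nonconstant pairs. \ep

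\pf{Theorem \ref{T.CEU}} Adding a constant to an act, or multiplying it by a positive number, does not change patterns. Hence $\cS$-convexity is equivalent to
\begin{equation}\label{E.super}
I_W(X+Y)\ge I_W(X)+I_W(Y)
\end{equation}
for all admitted real-valued pairs. By (F1) and (F2), this inequality passes to mergers. Applying it to $(1_A,1_B)$ shows that (i) implies (ii).

\step{1}{$\DS$ and $\EX$ imply $\CO$} Split a proper $A$ into nonempty $A_1,A_2$. The pair $A,A_2^c$ has type $\EX$, and the pair $A_1,A^c$ has type $\DS$. Adding
\[
W(A)+W(A_2^c)\le1+W(A_1)\quad\text{and}\quad W(A_1)+W(A^c)\le W(A_2^c)
\]
gives $W(A)+W(A^c)\le1$.

\step{2}{(ii) implies (i)} We use the uncrossing method of combinatorial optimization (Edmonds and Giles, 1977), while keeping track of types. Let $X,Y$ be nonconstant and admitted, and let $\tau$ be the set of types between their upper events. By continuity and rescaling, we may assume that both acts are integer-valued with minimum $0$. List the nonempty events $\{X\ge i\}$ and $\{Y\ge j\}$ for integers $i,j\ge1$, with repetitions. Their indicators sum to $X+Y$, and their weights sum to $I_W(X)+I_W(Y)$.

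An \emph{exchange} replaces two non-nested events $A,B$ in the list by $A\cap B$ and $A\cup B$. It preserves the sum of the indicators and adds $\Delta_W(A,B)$ to the sum of the weights. It strictly increases $\sum_A|A|^2$, where $|A|$ counts the cells of the pattern in $A$. Hence repeated exchanges end in a chain, for which the weights sum to $I_W(X+Y)$. To prove Eq.\ \ref{E.super}, it suffices to use only exchanges with $\Delta_W\ge0$.

Suppose first that $\CR\in\tau$. If the best levels of $X$ and $Y$ intersect, then all listed events contain this intersection at all stages, so that $\DS$ and $\CO$ never arise. If they do not intersect, then they have type $\DS$. Indeed, if they were complementary, then each upper event of $X$ would cover $\Omega$ together with each upper event of $Y$, contrary to $\CR\in\tau$. In the same way, either $\EX$ and $\CO$ never arise, or $\EX\in\tau$. By (ii) and Step 1, every exchange has $\Delta_W\ge0$.

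Suppose next that $\CR\notin\tau$, so that the initial list has no crossing pair. Consider any list without crossing pairs that has two disjoint proper events. Choose such $A,B$ with $K=A\cup B$ maximal under inclusion. We claim that exchanging them creates no crossing pair, and creates a pair of type $\EX$ only if the list already had one.

Let $D$ be a listed event for which $K\cap D$, $K\setminus D$, and $D\setminus K$ are nonempty. If $D$ contained $A$ and were disjoint from $B$, then $D\cup B\supsetneq K$ would contradict maximality. The same holds with $A$ and $B$ interchanged. Hence both $D$ and $D^c$ meet one of the two events, say $A$. Also $D\setminus A\ne\emptyset$. Because $A$ and $D$ do not cross, they have type $\EX$, and then so do $K$ and $D$. This proves the claim.

Taking complements gives a second rule. Among the proper pairs with union $\Omega$, exchange one with a minimal intersection. This creates no crossing pair, and creates type $\DS$ only if it was present.

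If $\tau$ contains both $\DS$ and $\EX$, use the two rules until a chain results. By (ii) and Step 1, all these exchanges have $\Delta_W\ge0$. Otherwise we may assume, by symmetry, that $\EX\notin\tau$. The first rule then suffices, and its exchanges have type $\DS$ or $\CO$. This settles $\tau=\{\DS,\CO\}$, and $\tau=\emptyset$ needs no exchange. If $\tau=\{\DS\}$, then the listed events together do not cover $\Omega$, so that $\CO$ never arises. If $\tau=\{\CO\}$, then the acts are opposite bets, as in Step 4 of the proof of Theorem \ref{T.main}, and only $\CO$ arises.

\step{3}{No other implications} It suffices to give the following five examples.
\begin{itemize}
\item \emph{Convex on $\DS,\EX,\CO$ and not on $\CR$.} Take four distinct points, let $A$ carry $n(A)$ of them, and put $W(A)=\lfloor n(A)/2\rfloor/2$. The three convexities follow from $\lfloor(i+j)/2\rfloor\ge\lfloor i/2\rfloor+\lfloor j/2\rfloor$. Events with $n(A)=n(B)=2$ and $n(A\cap B)=1$ cross and have $\Delta_W=-1/2$.
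\item \emph{On $\CR,\EX,\CO$ and not on $\DS$.} Take $\alpha=\beta=1/2$ in Eq.\ \ref{E.neo}.
\item \emph{On $\CR,\EX$ and not on $\CO$.} Take $\alpha=1$.
\item \emph{On $\CR,\DS$ and not on $\CO$.} Fix a proper $D$. Let $W_D(A)=1$ if $A\supset D$ or $A\supset D^c$, and $W_D(A)=0$ otherwise. Except at $\Omega$, this is the sum of the set functions $1_{\{A\supset D\}}$ and $1_{\{A\supset D^c\}}$, which are convex on all types. The pair $D,D^c$ has $\Delta_{W_D}=-1$, and it is the only complementary pair with a negative value.
\item \emph{On $\CR,\DS,\CO$ and not on $\EX$.} Let $D$ carry $u$ and let $D^c$ carry $v$. Then $V(A)=u(A)v(A)$ is convex on all types and $\Delta_V(D,D^c)=1$. Hence $W=(W_D+V)/2$ is convex on $\CR,\DS,\CO$. For nonempty $G\subset D$ and $H\subset D^c$ that carry neither point, $G^c,H^c$ have type $\EX$ and $\Delta_W=-1/2$.
\end{itemize}
Each of the sixteen sets of types is the signature of a set of $2\times2$ patterns. By Step 1, two of them give the same class as their unions with $\{\CO\}$. Fourteen classes remain. \ep

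\pf{Theorem \ref{T.convex}} Gilboa and Schmeidler (1989) showed that a monotonic, normalized, positively homogeneous, superadditive functional that is additive for constants is a minimum of expectations. Certainty independence and convexity give these properties, as in the two preceding proofs. Thus (ii) implies (iii). Steps 1 and 2 show that (i) implies (ii), including the hereditary case. Step 3 shows that (iii) implies (i).

Assume (i) and $\cS$-convexity. Fix $[a,b]\subset U(\cC)$ with $a<b$. We use the continuous functional $I$ from the beginning of the proof of Theorem \ref{T.pref}, on the acts with values in $[a,b]$.

\step{1}{Pairs that fit into a member of $\cS$} We show that these pairs satisfy
\begin{equation}\label{E.quasi}
I(\lambda X+(1-\lambda)Y)\ge\min\{I(X),I(Y)\}.
\end{equation}
First let the pair be admitted, say with $I(X)\ge I(Y)$. For some $\theta\in[0,1]$, the act $X'=\theta X+(1-\theta)a\le X$ has $I(X')=I(Y)$. The pair $(X',Y)$ is admitted, so that Eq.\ \ref{E.conv} and monotonicity give Eq.\ \ref{E.quasi}. By (F1), the inequality extends to pairs that fill a member of $\cS$. For hereditary $\cS$, (F3) completes the step.

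In the general case, let $(X,Y)$ fit into $S\in\cS$, with numbers $x_i,y_j$ that we can take in $[a,b]$. Put $Z=\lambda X+(1-\lambda)Y$, and suppose that $I(Z)<c<\min\{I(X),I(Y)\}$. Apply small-event continuity three times, each time inside the event found before. We obtain a nonempty $G$ with
\[
I(a_GX)>c,\qquad I(a_GY)>c,\qquad I(b_GZ)<c,
\]
because, by monotonicity, each inequality survives when $G$ shrinks. Split $G$ into nonempty events $G_{ij}$, $(i,j)\in S$, and change the pair to $(x_i,y_j)$ on $G_{ij}$. The new pair fills $S$. Its acts dominate $a_GX$ and $a_GY$, and their mixture is dominated by $b_GZ$. This contradicts Eq.\ \ref{E.quasi} for the new pair.

\step{2}{From swaps to all pairs} This is a passage from local to global convexity, in the spirit of Tietze (1928). Fix a partition into $n\ge2$ nonempty events, and regard the acts measurable with respect to it as vectors. A \emph{double cone} is a set that, after renumbering the coordinates, has the form
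\[
K=\{z\in\R^n: z_p\le z_q\text{ for all }p<q\text{ with }(p,q)\ne(j,j+1)\}
\]
for some $j<n$. It is convex. Any two vectors in $K$ fit into $\pi_n$. If they rank coordinates $j$ and $j+1$ oppositely, place these on the two middle cells. Otherwise they are comonotonic, and the first $n$ diagonal cells suffice. By (i), (F2), and Step 1, Eq.\ \ref{E.quasi} holds on $K\cap[a,b]^n$.

Fix $c\in[a,b]$, write $z\wedge b$ for coordinatewise truncation, and put
\[
L=\{z\in\R^n: z\ge a,\ I(z\wedge b)\ge c\},\qquad h(z)=\max\{t\in\R: z-t\in L\}.
\]
The set $L$ is nonempty, closed, bounded below, and contains every vector above one of its elements. Hence $h$ is finite and monotonic, with $h(z+t)=h(z)+t$. It is therefore continuous, and $L=\{h\ge0\}$. Truncation preserves $K$ and is concave in each coordinate, so that $L\cap K$ is convex. Because $K$ is invariant under the addition of constants, $h$ is concave on $K$.

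Every vector with at most one pair of equal coordinates is interior to some double cone. The other vectors lie in finitely many subspaces of codimension two. On a segment that avoids these subspaces, $h$ is locally concave and hence concave. Every segment is a limit of such segments. Thus $h$ is concave on $\R^n$, and $L\cap[a,b]^n=\{I\ge c\}$ is convex. The interval, the partition, and $c$ were arbitrary, so that $\pp$ is convex.

\step{3}{A nonconvex model when a swap is not covered} Suppose that $\pi_k$ is not a subpattern of any member of $\cS$, and put $n=2k+2$. For $z\in\R^n$, let $\bar z$ be the average of its coordinates and let $s(z)$ be the Euclidean norm of $z-\bar z$. Take a unit vector $e$ with $\bar e=0$ and
\[
e_1<\dots<e_{k+1}=e_{k+2}<\dots<e_n.
\]
Let $w_{k+1}=-w_{k+2}=1/\sqrt2$, with the other coordinates of $w$ zero. For a small $\eps\in(0,1)$, define
\[
\ell_\pm(z)=(1+\eps)\langle e,z\rangle\pm\eps\langle w,z\rangle,\qquad
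N(z)=\max\big\{s(z),\min\{\ell_+(z),\ell_-(z)\}\big\}.
\]

Suppose that $\ell_+(z)>N(z)$. Then $\ell_+(z)>\ell_-(z)$, so that $z_{k+1}>z_{k+2}$. Also $\ell_+(z)>s(z)>0$, so that $(1+\eps)\langle e,z\rangle>(1-\eps)s(z)$. We choose $\eps$ so small that this inequality puts the unit vector $(z-\bar z)/s(z)$ close enough to $e$ to share all strict inequalities between the coordinates of $e$. If $\ell_-(z)>N(z)$, then the same holds with $z_{k+1}<z_{k+2}$.

Now suppose that $N(z+z')>N(z)+N(z')$. Because $s$ is subadditive, both $\ell_+(z+z')$ and $\ell_-(z+z')$ exceed $N(z)+N(z')$. Hence $\ell_+>N$ at one of $z,z'$, and $\ell_->N$ at the other. By the preceding paragraph, $(z,z')$ has pattern $\pi_k$. Thus $N$ is subadditive for all other pairs.

The function $N$ is positively homogeneous, is unaffected by adding constants, and has Euclidean Lipschitz constant at most $3$. Therefore $F(z)=\bar z-N(z)/(3n)$ is monotonic, normalized, positively homogeneous, and additive for constants. Partition $\Omega$ into $n$ nonempty events, carrying points $u_1,\dots,u_n$. Let $\pp$ be represented, in utility units, by
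\[
I(X)=F(X(u_1),\dots,X(u_n)).
\]
This preference is regular and satisfies certainty independence. It satisfies small-event continuity, because events that carry none of the points have no effect. For an admitted pair, the two vectors of values do not have pattern $\pi_k$. Hence $I$ is superadditive for the pair, and $\pp$ is $\cS$-convex.

However, for small $t>0$,
\[
N(e+tw)=N(e-tw)=1+\eps-\eps t<1+\eps=N(e).
\]
After a common positive affine transformation into $U(\cC)$, the vectors $e+tw$ and $e-tw$ define indifferent acts on the partition, and their even mixture is strictly worse. Thus $\pp$ is not convex, maxmin fails, and (iii) fails. These two acts have pattern $\pi_k\in\cS_{k+1}$. Taking $\cS=\cS_k$ therefore also proves the claim about the sequence of models. \ep

\pf{Proposition \ref{P.Cauchy}} Put $\varphi_t(A)=I(t1_A)$. For $t>0$, $\varphi_t/t$ is a weighting function. Suppose that $\cS$ is not exceptional. We show that
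\begin{equation}\label{E.cauchy}
\varphi_{s+t}(A)=\varphi_s(A)+\varphi_t(A)\qquad(s,t>0,\ A\text{ proper}).
\end{equation}
With monotonicity, this gives $\varphi_t=t\varphi_1$, and then the same for the conjugate. Steps 1--3 of the proof of Theorem \ref{T.main} use homogeneity only in this form. They show that $I$ is a Choquet integral, and hence positively homogeneous.

By merging, $I(s1_A+t1_B)=\varphi_s(A)+\varphi_t(B)$ for all pairs $A,B$ of each kind that occurs in $\cS$. If equal events occur, then this is Eq.\ \ref{E.cauchy}.

If $\CO$ occurs, then $(s+t)1_A+t1_{A^c}=s1_A+t$ gives $\varphi_{s+t}(A)+\varphi_t(A^c)=\varphi_s(A)+t$. Subtracting the case $s=0$ gives Eq.\ \ref{E.cauchy}. A hereditary restriction with a nonempty signature has $\CO$ in it. The argument then needs no richness, by (F3) and the proof of Proposition \ref{P.her}.

If $\CR$ occurs, then $\varphi_s/s$ and $\varphi_t/t$ are neo-additive by Lemma \ref{L.neo}. Take a nonempty $G\subsetneq A^c$ or $G\subsetneq A$ that is small for both of their measures, and split it into nonempty $G_1,G_2$. The events $A_i=(A\setminus G)\cup G_i$ cross. The act $s1_{A_1}+t1_{A_2}$ lies above $(s+t)1_A$ for the first choice of $G$ and below it for the second. Its value is arbitrarily close to $\varphi_s(A)+\varphi_t(A)$. Eq.\ \ref{E.cauchy} follows.

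Otherwise, at least two of the three remaining kinds occur. By conjugation, we may assume that one is $\DS$. Each $\varphi_t$ is then additive on pairs of this type. Take $\emptyset\ne B\subsetneq A^c$. If strictly nested events occur, then applying $I$ to both sides of
\[
s1_A+t1_{A\cup B}=(s+t)1_A+t1_B
\]
gives Eq.\ \ref{E.cauchy}. If $\EX$ occurs, then applying $I$ to both sides of
\[
s1_{A^c}+(s+t)1_{A\cup B}=s+t1_A+(s+t)1_B
\]
gives $\varphi_s(A^c)+\varphi_{s+t}(A)=s+\varphi_t(A)$. Subtracting the case $t=0$ gives Eq.\ \ref{E.cauchy}.

It remains to give, for each exceptional case, a monotonic normalized solution that is not positively homogeneous. If all pairs have type $\DS$, then for admitted acts the supports of $X-\min X$ and $Y-\min Y$ are disjoint and do not cover $\Omega$. For a point $u$, the functional $\min\{X(u),\,1+\min X\}$ is then a solution. Its conjugate serves for $\EX$.

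If all pairs are strictly nested, fix a proper $D$, and put $W(A)=1_{\{A\supset D\}}$ and $V(A)=1_{\{A\supsetneq D\}}$. Take
\[
I=\min\{I_W,\,1+I_V\}=I_V+\min\{I_W-I_V,\,1\}.
\]
Admitted acts are comonotonic, and $D$ is an upper event of at most one of them. Hence $I_V$ and $I_W$ are additive for the pair, and $I_W-I_V$ vanishes at one of the two acts. Thus $I$ is $\cS$-additive, whereas $I(t1_D)=\min\{t,1\}$. \ep

\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{3pt}

\hspace*{-1.5em}Anger, B. (1977). Representation of capacities. \emph{Mathematische Annalen} 229, 245--258.

Anscombe, F.J. and R.J. Aumann (1963). A definition of subjective probability. \emph{Annals of Mathematical Statistics} 34, 199--205.

Aouani, Z., A. Chateauneuf, and C. Ventura (2021). Propensity for hedging and ambiguity aversion. \emph{Journal of Mathematical Economics} 97, 102543.

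Asano, T. and H. Kojima (2015). An axiomatization of Choquet expected utility with cominimum independence. \emph{Theory and Decision} 78, 117--139.

Cerreia-Vioglio, S., F. Maccheroni, and M. Marinacci (2015). Put--call parity and market frictions. \emph{Journal of Economic Theory} 157, 730--762.

Cerreia-Vioglio, S., F. Maccheroni, M. Marinacci, and L. Montrucchio (2011). Uncertainty averse preferences. \emph{Journal of Economic Theory} 146, 1275--1330.

Chateauneuf, A. (1991). On the use of capacities in modeling uncertainty aversion and risk aversion. \emph{Journal of Mathematical Economics} 20, 343--369.

Chateauneuf, A., J. Eichberger, and S. Grant (2007). Choice under uncertainty with the best and worst in mind: Neo-additive capacities. \emph{Journal of Economic Theory} 137, 538--567.

Edmonds, J. and R. Giles (1977). A min-max relation for submodular functions on graphs. \emph{Annals of Discrete Mathematics} 1, 185--204.

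Ghirardato, P., F. Maccheroni, and M. Marinacci (2004). Differentiating ambiguity and ambiguity attitude. \emph{Journal of Economic Theory} 118, 133--173.

Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics} 18, 141--153.

He, X., F. Liu, and R. Wang (2026). Diversification preferences and risk attitudes. arXiv:2601.04067.

Herstein, I.N. and J. Milnor (1953). An axiomatic approach to measurable utility. \emph{Econometrica} 21, 291--297.

Huang, M. (2025). Partial comonotonicity and distortion riskmetrics. arXiv:2506.07472.

Kajii, A., H. Kojima, and T. Ui (2007a). Cominimum additive operators. \emph{Journal of Mathematical Economics} 43, 218--230.

Kajii, A., H. Kojima, and T. Ui (2007b). Coextrema additive operators. KIER Discussion Paper 631, Kyoto University.

Mu, X., L. Pomatto, P. Strack, and O. Tamuz (2024). Monotone additive statistics. \emph{Econometrica} 92, 995--1031.

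Principi, G., P.P. Wakker, and R. Wang (2025). Anticomonotonicity for preference axioms: The natural counterpart to comonotonicity. \emph{Theoretical Economics} 20, 831--855.

Savage, L.J. (1954). \emph{The Foundations of Statistics}. Wiley, New York.

Schmeidler, D. (1986). Integral representation without additivity. \emph{Proceedings of the American Mathematical Society} 97, 255--261.

Schmeidler, D. (1989). Subjective probability and expected utility without additivity. \emph{Econometrica} 57, 571--587.

Tietze, H. (1928). \"Uber Konvexheit im kleinen und im gro{\ss}en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen. \emph{Mathematische Zeitschrift} 28, 697--707.

Wang, R. and R. Zitikis (2021). An axiomatic foundation for the Expected Shortfall. \emph{Management Science} 67, 1413--1429.
\par\endgroup

\end{document}
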